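\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bX}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\eps}{\varepsilon}
\newcommand{\JDR}{J_{\rm DR}}
\newcommand{\mint}{\times\!\!\!\!\!\!\!\hspace{.097em}\int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
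\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Dedekind--Rademacher cocycle at arbitrary RM points]{The Dedekind--Rademacher cocycle\\ at arbitrary real multiplication points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, the value of the Dedekind--Rademacher cocycle at any real multiplication point of the $p$-adic upper half plane is shown to be a $p$-unit in the associated narrow ring class field, and to obey Shimura reciprocity, with no root of unity ambiguity. The conductor is arbitrary, and $p$ may be ramified or equal to $2$. The value generates the class field whenever that field is not totally real. The proof combines Gross's tower of fields conjecture, now a theorem of Dasgupta, Kakde and Silliman, with the dihedral symmetry of ring class fields.
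\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and embeddings of $\bar\Q$ into $\C$ and $\C_p$. Write $\cH_p$ for the $p$-adic upper half plane, $\cA^\times$ for its group of invertible rigid analytic functions, and $\Gamma=\SL_2(\Z[1/p])$. Starting from the Siegel units attached to an integer $c>1$ prime to $6p$, Darmon, Pozzi and Vonk \cite{DPV} construct the \emph{Dedekind--Rademacher cocycle}
\[
\JDR\in {\rm H}^1(\Gamma,\cA^\times/p^{\Z}).
\]
They take $c=5$ when $p\ne5$. The construction is recalled in \S\ref{ss:DR}.

An \emph{RM point} is a point $\tau\in\cH_p$ for which $F=\Q(\tau)$ is a real quadratic field. Then $p\cO_F=\fp^e$, with $\fp$ prime and $e\in\{1,2\}$, and $F_p=F\otimes\Q_p$ is a field. The stabiliser of $\tau$ in $\Gamma$ is generated by $-1$ and by a unique matrix $\gamma_\tau$ whose eigenvalue on $\binom{\tau}{1}$ is greater than $1$. The \emph{value} of $\JDR$ at $\tau$ is
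\[
\JDR[\tau]=\JDR(\gamma_\tau)(\tau)\in F_p^\times/p^{\Z}.
\]
According to the conjectures of \cite{DD} and \cite{DV}, these values are real quadratic counterparts of elliptic units. The main theorem of \cite{DPV} (Theorem B there) treats the points whose discriminant is fundamental and prime to $p$. It identifies $\JDR[\tau]$ with a Gross--Stark unit, up to a root of unity of $\Q_{p^2}$. Because of this root of unity, it does not place the value itself in a ring class field.

The present paper removes both hypotheses on the discriminant, as well as the local root of unity. For $f\ge1$ prime to $p$, let $\cO(f)=\Z+f\cO_F$. Let $H_f$ be the narrow ring class field of $\cO(f)[1/p]$. This is the largest subfield of the narrow ring class field of conductor $f$ in which $\fp$ splits completely, and is the whole of that field when $p$ is inert. Thus $H_f\subset F_p$, and the Artin map gives an isomorphism
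\[
\rec:\Pic^+(\cO(f)[1/p])\longrightarrow G_f:=\Gal(H_f/F).
\]
Say that $\tau$ has \emph{tame conductor} $f$ if the multiplier ring of $\Z[1/p]\tau+\Z[1/p]$ is $\cO(f)[1/p]$. Its class $\cC_\tau$ is then the narrow class of $\beta(\Z[1/p]\tau+\Z[1/p])$, for any $\beta\in F$ with $\beta\beta'(\tau-\tau')>0$. Here $x\mapsto x'$ denotes conjugation in $F$.

For $\cC\in\Pic^+(\cO(f))$, let $\zeta(\cC,s)$ be the sum of $\Nm(\fa)^{-s}$ over the invertible integral ideals in $\cC$. If $\cC$ has image $\sigma$ in $G_f$, put
\[
Z_f(\sigma)=\sum_{j=0}^{e-1}\zeta(\cC\fp^j,0).
\]
Finally, let $\cO_H[1/p]^\times_-$ denote the group of $p$-units of a number field $H$ having absolute value $1$ at all archimedean places.

\medskip\noindent
{\bf Theorem A}. {\em Let $p$ be any prime, $F$ any real quadratic field in which $p$ does not split, and $f$ any positive integer prime to $p$. There is a unique $u\in\cO_{H_f}[1/p]^\times_-$ such that
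\[
\JDR[\tau]=\rec(\cC_\tau)^{-1}(u)\qquad\text{in }F_p^\times/p^{\Z}
\]
for every RM point $\tau\in F$ of tame conductor $f$. It satisfies $\ord_\fp(\sigma u)=(1-c^2)Z_f(\sigma)$ for all $\sigma\in G_f$.}

\medskip
The last assertion says that $u$ is a Gross--Stark unit, and determines it up to a root of unity of $H_f$. In the setting of \cite{DPV} the valuations are $-24\zeta(\cC,0)$. This agrees with the exponent $12$ appearing there if the partial zeta function is read as $\zeta(\cC,s)-\zeta(\cC^*,s)$, where $\cC^*$ is the translate of $\cC$ by a principal ideal with a generator of negative norm.

The field $H_f$ is either totally real or CM. In the first case $u=\pm1$. In the second case a single RM value generates the field.

\medskip\noindent
{\bf Theorem B}. {\em If $H_f$ is not totally real, then $H_f=F(\JDR[\tau]^n)$ for every $\tau$ of tame conductor $f$ and every $n\neq0$. Moreover, the conjugates of $u$ over $F$ generate a subgroup of finite index in $\cO_{H_f}[1/p]^\times_-$.}

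\medskip
Theorem A is deduced from a statement about Siegel units of arbitrary level. Section \ref{s:GS} introduces a family of class fields $H/F$ whose members contain every abelian CM extension in which $\fp$ splits completely. To each of them, and to a smoothing prime $\fc$, it attaches $p$-adic integrals $v_\fc(\sigma)\in F_p^\times$ indexed by $\Gal(H/F)$, a Brumer--Stark unit $u_\fc\in H$, and an integer $m\in\{1,2\}$ which is $1$ when $p$ is inert.

\medskip\noindent
{\bf Theorem C}. {\em For every level, the quotient $v_\fc(\sigma)/(\sigma u_\fc)^m$ is a root of unity, and every prime factor of its order divides $2\,{\rm disc}(F)$. For the levels attached to ring class fields its order divides $24$.}

\medskip
The closest earlier result, apart from \cite{DPV}, is that of Dasgupta and Kakde \cite[Theorem 1.6]{DK2}. Over any totally real field, they prove the $p$-adic formula of \cite{Da} up to a local root of unity, assuming that
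\begin{equation}\tag{$*$}
p\text{ is odd, and }H\cap F(\mu_{p^\infty})\text{ is totally real.}
\end{equation}
Honnor \cite[Theorem 2.7]{Ho} states that the root of unity is trivial, again under $(*)$. That statement is not used here, since a lemma in its proof admits a counterexample (Remark \ref{r:Ho}). Theorems A, B and C require neither part of $(*)$. By analogy with the conjecture of \cite{Da}, one expects the quotient in Theorem C to be exactly $1$. This is not proved here. The bound $24$ is nevertheless enough to make Theorem A exact, because $24$ divides $c^2-1$.

The arithmetic input consists of the Brumer--Stark conjecture \cite{DK1,DKSW} and Gross's tower of fields conjecture \cite{Gr}, proved over $\Z$ in \cite{DKS}. Together they show that the quotient in Theorem C is invisible to global characters with restricted ramification. Following an idea of Dasgupta \cite[\S5]{Da}, more characters are obtained by allowing ramification at an auxiliary prime, at the cost of an Euler factor. These factors can annihilate the components that come from cyclotomic fields, which is the origin of $(*)$.

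The new point is the treatment of these components. For a ring class field they live on the genus group, where conjugation over $\Q$ acts trivially. On the other hand the quotient has norm $1$, so conjugation inverts it. A comparison of two smoothing primes then bounds its order. The same symmetry is used by Roset and Xu \cite[Theorem 1.10]{RX} to show that certain conjugates of Gross--Stark units lie in $\Q_p$.

In \S\ref{s:an} the RM values are expressed as multiplicative integrals attached to test functions. These integrals are compared with Brumer--Stark units in \S\ref{s:GS}. Theorem C is proved in \S\ref{s:descent}, and Theorems A and B in \S\ref{s:proof}.

\section{Siegel units and multiplicative integrals}\label{s:an}

Throughout, $F$ is a real quadratic field in which $p$ does not split, and $F_+$ is its group of totally positive elements. Write $\cO_p$ for the ring of integers of $F_p$, and $\A=F_p\times\A^p$ for the ring of finite ad\`eles of $F$. The group of locally constant, compactly supported $\Z$-valued functions on a space $Y$ is denoted $\cS(Y)$. For such a function $\phi$ on $\A$, $\A^p$ or $F_p$, and an invertible element $y$, put
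\[
([y]\phi)(x)=\phi(y^{-1}x),\qquad \phi'(x)=\phi(x').
\]

\subsection{Siegel units}
The following lemma and its proof are a routine variant of \cite[Proposition 1.3]{Ka}. For an isogeny $\pi$, the symbol $\pi_*$ denotes the norm map on functions.

\begin{lemma}\label{l:theta}
Let $\cD$ be a divisor of degree zero on a complex elliptic curve, which is an integral combination of finite subgroups of order prime to $6$. There is a unique function $\vartheta_\cD$ with divisor $\cD$ that is fixed by $2_*$ and $3_*$. For every isogeny $\pi$ one has $\pi_*\vartheta_\cD=\vartheta_{\pi_*\cD}$. If $\deg\pi$ is prime to $6$, then $\pi^*\vartheta_\cD=\vartheta_{\pi^*\cD}$.
\end{lemma}

\begin{proof}
The points of a subgroup of odd order sum to zero, so $\cD$ is the divisor of a function $h$. Then $2_*h=k_2h$ and $3_*h=k_3h$ for constants $k_2,k_3$. Since $2_*$ and $3_*$ commute, $k_2^8=k_3^3$, and $k_2^{-3}k_3h$ is fixed by both. It is unique because $k^3=k^8=1$ forces $k=1$. The other assertions follow from uniqueness, as $\pi_*$ and $\pi^*$ commute with $2_*$ and $3_*$ under the stated hypotheses.
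\end{proof}

Let $T$ be a finite set of rational primes not dividing $6p$, and let $F_T=\prod_{\ell\in T}F\otimes\Q_\ell$. A test function is \emph{smoothed at $T$} if it is a sum of products $\phi_T\otimes\phi^T$, where $\phi_T\in\cS(F_T)$ has Haar integral zero and is an integral combination of characteristic functions of lattices.

Let $\phi=\phi_T\otimes\phi^T\in\cS(\A)$ be such a product. For $z\in\C\smallsetminus\R$, define $\iota_z:F\to\C$ by $\iota_z(x)=xz+x'$. Choose a lattice $\Omega\subset F$ modulo which both factors of $\phi$ are periodic. The torsion subgroup of $\C/\iota_z(\Omega)$ is $F/\Omega$. Hence $\phi_T$ is a divisor $\cD$ on this curve, as in Lemma \ref{l:theta}, and $\phi^T$ is a finitely supported function on the torsion of order prime to $T$. Set
\[
g(\phi)(z)=\prod_x\vartheta_\cD(x)^{\phi^T(x)},
\]
where $\vartheta_\cD(0)$ means the leading Laurent coefficient at $0$ in the coordinate of $\C$.

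This does not depend on $\Omega$. Indeed, the relation for $\pi_*$ handles sublattices of index prime to $T$, and the relation for $\pi^*$ handles those whose index is supported on $T$. The function $g(\phi)$ is holomorphic and nowhere zero. It is multiplicative in each factor of $\phi$, so it is defined for all $\phi$ smoothed at $T$.

Suppose that the factor of $\phi^T$ at a further prime $\ell\nmid 6p$ is an integral combination of characteristic functions of lattices. Then adding $\ell$ to $T$ does not change $g(\phi)$. It suffices to check this for a single lattice, which may be taken to be $\Omega\otimes\Z_\ell$. The set $T$ is omitted from the notation, and will only be changed in this way.

The identities $\iota_z(\beta x)=\beta'\iota_{z\beta/\beta'}(x)$, $\iota_z(x')=z\,\iota_{1/z}(x)$ and $\iota_{\bar z}=\overline{\iota_z}$, together with the uniqueness of $\vartheta_\cD$, give for $\beta\in F^\times$
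\begin{equation}\label{e:g}
g([\beta]\phi)(z)=\beta'^{\,-\phi(0)}g(\phi)(z\beta/\beta'),\qquad
g(\phi')(z)=z^{-\phi(0)}g(\phi)(1/z),
\end{equation}
and $g(\phi)(\bar z)=\overline{g(\phi)(z)}$. The integer $\phi(0)$ is even, because $\cD$ has degree zero and is a combination of subgroups of odd order. Define
\[
a(\phi)(t)=\frac1{2\pi}\arg g(\phi)(it)\in\R/\Z\qquad(t>0).
\]
It follows that
\begin{equation}\label{e:a}
\begin{aligned}
a([\beta]\phi)(t)&=\sgn(\Nm\beta)\,a(\phi)(|\beta/\beta'|t),\\
a(\phi')(t)&=-a(\phi)(1/t)-\phi(0)/4.
\end{aligned}
\end{equation}

\subsection{Periods and zeta values}
If $\eps>1$ is a totally positive unit and $[\eps]\phi=\phi$, put
\[
\zeta(\phi,\eps)=\sum_{x\in F_+/\eps^{\Z}}\phi(x)\Nm(x)^{-s}\Big|_{s=0}.
\]
The next formula goes back to Hecke, Meyer and Siegel (see \cite{Si}). A proof is included to fix the constants.

\begin{lemma}\label{l:period}
If $\phi$ is smoothed and fixed by $[\eps]$, then any continuous real lift of $a(\phi)$ increases by $\zeta(\phi,\eps)$ between $t$ and $\eps^2t$.
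\end{lemma}

\begin{proof}
For a non-zero point $\xi$ of $\C/\iota_z(\Omega)$, the series $\sum_{\omega\equiv\xi}|\omega|^{-2s}$ vanishes at $s=0$. Let $-\mathcal G(\xi)$ be its derivative there. By Kronecker's second limit formula, $\mathcal G$ has constant Laplacian and the singularity $\log|\xi|^2$ at $0$. The series shows that $\mathcal G$ is fixed by the trace under multiplication by $2$. So $\log|\vartheta_\cD|^2-\cD*\mathcal G$ is a constant fixed by this trace, and is therefore zero. Consequently
\[
\log|g(\phi)(z)|^2=-\frac{d}{ds}\sum_{x\in F^\times}\phi(x)|xz+x'|^{-2s}\Big|_{s=0}.
\]
The value of this last series at $s=0$ is the constant $-\phi(0)$. Differentiating in ${\rm Re}(z)$ and using the Cauchy--Riemann equations gives
\[
2\pi\frac{d}{dt}a(\phi)(t)=\sum_{x\in F^\times}\phi(x)\frac{xx'\,t^s}{(x^2t^2+x'^2)^{s+1}}\Big|_{s=0}.
\]
The integral of this series from $t$ to $\eps^2t$ unfolds to
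\[
\int_0^\infty\frac{t^s\,dt}{(1+t^2)^{s+1}}\cdot\sum_{x\in F^\times/\eps^{\Z}}\phi(x)\sgn(xx')|xx'|^{-s}.
\]
At $s=0$ the first factor is $\pi/2$. The second is $4\zeta(\phi,\eps)$: the series twisted by the other three sign characters are combinations of Hecke $L$-series which are not totally odd, and these vanish at $s=0$.
\end{proof}

\subsection{Multiplicative integrals}\label{ss:v}
Put $X=\cO_p\smallsetminus p\cO_p$. The group $\cS(X)$ has a $\Z$-basis containing $1_X=(1-[p])1_{\cO_p}$. Replacing $1_X$ by $1_{\cO_p}$ in this basis shows that
\begin{equation}\label{e:free}
\cS(F_p)\text{ is a free module over the group ring of }p^{\Z}.
\end{equation}
Let $\mu:\cS(F_p)\to\Z$ be a $[p]$-invariant distribution. Then $\mu(X)=0$. Define
\[
\langle\mu\rangle=p^{\mu(\cO_p)}\ \mint_Xx\,d\mu(x)\in F_p^\times,
\]
where the integral is a limit of Riemann products. Since $j\mapsto\mu(\fp^j\cO_p)$ has period $e$, one finds
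\begin{equation}\label{e:ordmu}
\ord_\fp\langle\mu\rangle=\sum_{j=0}^{e-1}\mu(\fp^j\cO_p).
\end{equation}
Modulo $p^{\Z}$, the element $\langle\mu\rangle$ is the integral of $x$ over the compact group $F_p^\times/p^{\Z}$ against a measure of mass zero. This integral and the sum \eqref{e:ordmu} are both invariant under translation. Hence
\begin{equation}\label{e:transl}
\langle\mu\circ[y]\rangle=\langle\mu\rangle\qquad\text{for all }y\in F_p^\times.
\end{equation}

Now let $\psi\in\cS(\A^p)$ be smoothed, and fixed by $[p]$ and $[\eps]$. By \eqref{e:a}, the homomorphism $h\mapsto a(h\otimes\psi)$ on $\cS(F_p)$ is $[p]$-invariant. By \eqref{e:free}, it lifts to a $[p]$-invariant homomorphism $\tilde a$ with values in the continuous real functions of $t$. By \eqref{e:a} again,
\begin{equation}\label{e:mu}
\mu(h)=\tilde a(h)(\eps^2t)-\tilde a([\eps]h)(t)
\end{equation}
is an integer independent of $t$. Define
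\[
v(\psi,\eps)=\langle\mu\rangle\in F_p^\times.
\]
Another lift changes $\mu$ by $\nu-\nu\circ[\eps]$, where $\nu$ is a $[p]$-invariant integral distribution. By \eqref{e:transl}, this does not affect $v(\psi,\eps)$.

\begin{proposition}\label{p:v}
The invariant $v$ has the following properties.
\begin{enumerate}
\item $v(\psi_1+\psi_2,\eps)=v(\psi_1,\eps)v(\psi_2,\eps)$, and $v(\psi,\eps^n)=v(\psi,\eps)^n$ for $n\ge1$.
\item $v([\beta]\psi,\eps)=v(\psi,\eps)^{\sgn\Nm\beta}$ for $\beta\in F^\times$.
\item $v(\psi',\eps)=v(\psi,\eps)'$.
\item $\ord_\fp v(\psi,\eps)=\sum_{j=0}^{e-1}\zeta(1_{\fp^j\cO_p}\otimes\psi,\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lifts may be added, and the distribution attached to $\eps^n$ is $\sum_{j=0}^{n-1}\mu\circ[\eps^j]$. By \eqref{e:a}, lifts for $[\beta]\psi$ and $\psi'$ are given by
\[
\sgn(\Nm\beta)\,\tilde a([\beta^{-1}]h)(|\beta/\beta'|t)\qquad\text{and}\qquad-\tilde a(h')(1/t)-h(0)\psi(0)/4.
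\]
Their distributions send $h$ to $\sgn(\Nm\beta)\mu([\beta^{-1}]h)$ and $\mu([\eps^{-1}]h')$ respectively. So (1)--(3) follow from \eqref{e:transl}. Part (4) follows from \eqref{e:ordmu} and Lemma \ref{l:period}.
\end{proof}

\subsection{The Dedekind--Rademacher cocycle}\label{ss:DR}
The construction of \cite[\S1]{DPV} is as follows. Let $\bX_0$ be the set of primitive vectors of $\Z_p^2$. The Siegel unit ${}_cg_{r,s}(z)$ is the value at $rz+s$ of $\vartheta_{c^2(0)-E[c]}$, where $E=\C/(\Z z+\Z)$. The rule
\[
\mu_{\rm Siegel}\bigl((r,s)+p^n\Z_p^2\bigr)={}_cg_{r/p^n,\,s/p^n}
\]
defines a $p$-invariant distribution on $\Q_p^2\smallsetminus\{0\}$. Choose a $p$-invariant distribution $\tilde\mu=\frac1{2\pi i}\log\mu_{\rm Siegel}$, and for $\gamma\in\Gamma$ put
\begin{gather*}
\mu_{\rm DR}(\gamma)(W)=\tilde\mu(W\gamma)(z)-\tilde\mu(W)(\gamma z),\\
\JDR(\gamma)(\tau)=\mint_{\bX_0}(x\tau+y)\,d\mu_{\rm DR}(\gamma)(x,y).
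\end{gather*}
The invariance of $\vartheta_{c^2(0)-E[c]}$ under $p_*$ gives $\mu_{\rm Siegel}(\bX_0)=p^{c^2-1}$. \emph{The real logarithm of this number is always taken.} The class of $\JDR$ is then well defined. Another branch would multiply it by a power of the cocycle given by the automorphy factor.

Let $\eps_f>1$ generate the totally positive units of $\cO(f)$. Let $\mathbf 1_f$ be the characteristic function of the closure of $\cO(f)$ in $\A^p$. For $\sigma\in G_f$, choose $y\in(\A^p)^\times$ with Artin symbol $\sigma$, and set
\begin{equation}\label{e:J}
\cJ(\sigma)=v\bigl([y^{-1}]([c^{-1}]-c^2)\mathbf 1_f,\ \eps_f\bigr).
\end{equation}
The test function is smoothed at the primes dividing $c$. By Proposition \ref{p:v}(2), the choice of $y$ does not matter. By Proposition \ref{p:v}(4),
\begin{equation}\label{e:ordJ}
\ord_\fp\cJ(\sigma)=(1-c^2)\sum_{j=0}^{e-1}\zeta(1_{\fp^j\cO_p}\otimes[y^{-1}]\mathbf 1_f,\eps_f)=(1-c^2)Z_f(\sigma).
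\end{equation}

\begin{proposition}\label{p:compare}
If $\tau$ has tame conductor $f$, then $\JDR[\tau]=\cJ(\rec(\cC_\tau)^{-1})$ modulo $p^{\Z}$.
\end{proposition}

\begin{proof}
Choose $\beta$ with $\beta\beta'(\tau-\tau')>0$, and identify $\Q^2$ with $F$ by $(x,y)\mapsto\beta(x\tau+y)$. Let $\Omega$ be the image of $\Z^2$. For $\sigma=\rec(\cC_\tau)^{-1}$, the test function in \eqref{e:J} may be taken to be $\psi=([c^{-1}]-c^2)1_\Omega$, where $\Omega$ is completed in $\A^p$.

A $p$-unit of $F$ of norm $1$ is a unit, because $p$ does not split. Hence $\gamma_\tau$ acts on $F$ as multiplication by $\eps_f$. The point $z_t=\iota_{it}(\beta\tau)/\iota_{it}(\beta)$ lies in the upper half plane, and $\gamma_\tau z_t=z_{\eps_f^2t}$. By construction,
\[
g(1_W\otimes\psi)(it)=\mu_{\rm Siegel}(W)(z_t)^{-1}
\]
for compact open $W\subset F_p^\times$. So $\tilde a(1_W)(t)=-{\rm Re}\,\tilde\mu(W)(z_t)$ is a $[p]$-invariant lift on $\cS(F_p^\times)$. It vanishes on $1_{\bX_0}$, hence on $1_X$. It therefore extends to a lift on $\cS(F_p)$, by choosing any lift on $1_{\cO_p}$. On $F_p^\times$, the resulting distribution \eqref{e:mu} is $\mu_{\rm DR}(\gamma_\tau)$. Both sides of the proposition are thus the integral of $x$ over $F_p^\times/p^{\Z}$ against this measure. The factor $\beta$ disappears because the mass is zero.
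\end{proof}

\section{Brumer--Stark units}\label{s:GS}

The Artin map $\rec$ on $\A^\times/F_+$ is normalised so that a uniformiser $\varpi_\fq$ at an unramified prime goes to the arithmetic Frobenius $\sigma_\fq$. The element $\rec(-1)$ is the product of the two complex conjugations.

\subsection{Levels}
A \emph{level} is a pair $(R,U)$, where $R$ is a finite set of primes of $F$ not containing $\fp$, and $U$ is an open subgroup of $\cO_R^\times=\prod_{\fq\in R}\cO_\fq^\times$ containing $-1$ and $p$.

Let $K$ be the class field of $F_+U\prod_{\fq\notin R}\cO_\fq^\times$. It is totally real or CM since $-1\in U$, and $\sigma_\fp^e$ is trivial on it since $p\in U$. Let $H\subset K$ be the fixed field of $\sigma_\fp$, and put
\[
G=\Gal(H/F),\qquad m=e/[K:H],\qquad S=R\cup\{\fp\}.
\]
Then $H\subset F_p$. Every abelian CM extension of $F$ in which $\fp$ splits completely lies in some such $H$. Let $\sigma_\infty\in G$ be complex conjugation, and let $\eps>1$ generate the totally positive units lying in $U$.

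For $d$ prime to $p$, the \emph{ring class level of conductor $d$} consists of the set $R_d$ of primes dividing $d$ and the group $\prod_{\ell\mid d}(\cO(d)\otimes\Z_\ell)^\times$. It has $H=H_d$ and $\eps=\eps_d$.

A \emph{smoothing prime} is a prime $\fc$ of $F$ whose residue characteristic is at least $5$ and differs from those of the primes in $S$. If $M/F$ is abelian and unramified at the finite primes outside a set $\Sigma\subset S$, put
\[
\zeta_\Sigma(M,\rho)=\sum_{\substack{(\fa,\Sigma)=1\\ \sigma_\fa=\rho}}\Nm(\fa)^{-s}\Big|_{s=0},\qquad
\zeta_{\Sigma,\fc}(M,\rho)=\zeta_\Sigma(M,\rho)-\Nm(\fc)\,\zeta_\Sigma(M,\rho\sigma_\fc^{-1}).
\]
Let $\psi_0=1_U\otimes\bigotimes_{\fq\notin S}1_{\cO_\fq}\in\cS(\A^p)$ and $\psi_\fc=(1-\Nm(\fc)[\varpi_\fc])\psi_0$. For $\sigma\in G$, choose $y\in(\A^p)^\times$ with $\rec(y)|_H=\sigma$, and define
\[
v_\fc(\sigma)=v([y^{-1}]\psi_\fc,\eps).
\]
Proposition \ref{p:v}(2) shows that this is independent of $y$, and that
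\begin{equation}\label{e:odd}
v_\fc(\sigma\sigma_\infty)=v_\fc(\sigma)^{-1}.
\end{equation}
Moreover $\zeta(1_{\fp^j\cO_p}\otimes[y^{-1}]\psi_0,\eps)=\zeta_R(K,\rec(y)\sigma_\fp^{-j})$. Therefore
\begin{equation}\label{e:zeta}
\sum_{j=0}^{e-1}\zeta(1_{\fp^j\cO_p}\otimes[y^{-1}]\psi_0,\eps)=m\,\zeta_R(H,\sigma),
\end{equation}
and $\ord_\fp v_\fc(\sigma)=m\,\zeta_{R,\fc}(H,\sigma)$.

\subsection{The tower of fields conjecture}
The following theorem is the only deep input of the paper. Part (1) is the Brumer--Stark conjecture, proved in \cite{DK1,DKSW}. Part (2) is \cite[Conjecture 7.6]{Gr}. By Burns \cite[Corollary 4.3]{Bu}, it follows from the minus part of the equivariant Tamagawa number conjecture, and it is obtained in this way, including at the prime $2$, in \cite[Theorem 1 and \S1.1]{DKS}.

\begin{theorem}\label{t:input}
Suppose that $H$ is CM.
\begin{enumerate}
\item There is a unique $u_\fc\in\cO_H[1/p]^\times_-$ which is congruent to $1$ modulo $\fc$ and satisfies $\ord_\fp(\sigma u_\fc)=\zeta_{R,\fc}(H,\sigma)$ for all $\sigma\in G$.
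\item Let $M\supset H$ be a CM field, abelian over $F$ and unramified at the finite primes outside $S$. View $\sigma u_\fc$ in $F_p^\times\subset\A^\times$. Then
\[
\rec(\sigma u_\fc)=\prod_{\rho|_H=\sigma}\rho^{-\zeta_{S,\fc}(M,\rho)}\qquad\text{in }\Gal(M/F).
\]
\end{enumerate}
\end{theorem}

The sign in (2) is the one forced by (1) when $M$ is unramified at $\fp$. If $H$ is totally real, set $u_\fc=1$. In all cases, define
\[
\delta_\fc(\sigma)=v_\fc(\sigma)/(\sigma u_\fc)^m.
\]
When $H$ is totally real, \eqref{e:odd} gives $\delta_\fc^2=1$, so that Theorem C holds. When $H$ is CM, the function $\delta_\fc$ takes values in $\cO_p^\times$ and satisfies $\delta_\fc(\sigma\sigma_\infty)=\delta_\fc(\sigma)^{-1}$.

\subsection{Comparison with the multiplicative integrals}
For a function $k:G\to F_p^\times$ and a smoothing prime $\fd$, write
\[
(P_\fd k)(\sigma)=k(\sigma)\,k(\sigma\sigma_\fd^{-1})^{-\Nm(\fd)}.
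\]
An element $\alpha\in H^\times$ is regarded as the function $\sigma\mapsto\sigma\alpha$.

\begin{lemma}\label{l:euler}
\begin{enumerate}
\item If $\fc$ and $\fd$ are smoothing primes of different residue characteristics, then $P_\fd u_\fc=P_\fc u_\fd$ and $P_\fd\delta_\fc=P_\fc\delta_\fd$.
\item Let $\fq\notin S$ be a prime not dividing $\Nm(\fc)$. Replacing $(R,U)$ by $(R\cup\{\fq\},U\times\cO_\fq^\times)$ leaves $H$, $m$ and $\eps$ unchanged, and replaces $\delta_\fc(\sigma)$ by $\delta_\fc(\sigma)/\delta_\fc(\sigma\sigma_\fq^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $P_\fd u_\fc$ and $P_\fc u_\fd$ have the same absolute values everywhere, and both are congruent to $1$ modulo $\fc$. Hence they are equal. The same argument gives the relation in (2) for $u_\fc$. The relations for $v_\fc$ follow from Proposition \ref{p:v}(1), since $(1-\Nm(\fd)[\varpi_\fd])\psi_\fc=(1-\Nm(\fc)[\varpi_\fc])\psi_\fd$ and $1_{\cO_\fq^\times}=(1-[\varpi_\fq])1_{\cO_\fq}$.
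\end{proof}

The calculation in the next proof is the counterpart, for Siegel units, of \cite[Proposition 6.3(e)]{DS}.

\begin{proposition}\label{p:rec}
Suppose that $H$ is CM. Let $\Lambda:\A^\times/F_+\to\Z/N\Z$ be a continuous homomorphism, unramified outside $S$, with $\Lambda(-1)=0$. Then its restriction $\Lambda_p$ to $F_p^\times$ kills $\delta_\fc(\sigma)$ for all $\sigma\in G$.
\end{proposition}

\begin{proof}
Let $M$ be the compositum of $H$ and the field cut out by $\Lambda$. It is CM because $\Lambda(-1)=0$. By Theorem \ref{t:input}(2), it suffices to prove that
\begin{equation}\label{e:goal}
\Lambda_p(v_\fc(\sigma))=-m\sum_{\rho|_H=\sigma}\zeta_{S,\fc}(M,\rho)\Lambda(\rho).
\end{equation}
Choose $y$ with trivial components at $S$, and put $\psi=[y^{-1}]\psi_\fc$. Write $\Lambda_S=\Lambda_p+\Lambda_R$ for the $S$-component of $\Lambda$. It vanishes on $\eps$ and on $p$.

Consider the $x\in F_+/\eps^{\Z}$ with $x\in X$ and $\psi_0(xy)=1$. Send such an $x$ to the prime-to-$\fp$ part $\fa$ of the ideal of $xy$. The image consists of the integral ideals prime to $S$ with $\sigma_\fa|_H=\sigma$. Each of them occurs once for every $j\in[0,e)$ with $\sigma_\fa\sigma_\fp^j=\rec(y)$ on $K$, hence $m$ times. Furthermore $\Lambda(\sigma_\fa)=\Lambda(y)-\Lambda_S(x)$.

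For $k\in\Z/N\Z$, let $\phi_k$ be the product of $1_X\otimes\psi$ with the characteristic function of $\{\Lambda_S=k\}$. It is smoothed and fixed by $[\eps]$, and $\sum_k\zeta(\phi_k,\eps)=\mu(X)=0$. So the right side of \eqref{e:goal} is $\sum_kk\,\zeta(\phi_k,\eps)$.

Let $\mathcal N$ be the group of products of $\psi$ with elements of $\cS(U)$. It is free abelian, and stable under $[p]$ and $[\eps]$. By \eqref{e:free}, $\cS(F_p)\otimes\mathcal N$ is free over the group ring of $p^{\Z}$. Hence $a$ has a $[p]$-invariant lift on this larger module, and \eqref{e:mu} defines a $[p]$-invariant homomorphism $\mu:\cS(F_p)\otimes\mathcal N\to\Z$. Its restriction to $\cS(F_p)\otimes\psi$ computes $v_\fc(\sigma)$. Lemma \ref{l:period} gives $\mu(\phi_k)=\zeta(\phi_k,\eps)$. Reducing $\mu$ modulo $N$, one obtains
\[
\sum_kk\,\zeta(\phi_k,\eps)=\mu(\Lambda_p1_X\otimes\psi)+\mu(1_X\otimes\Lambda_R\psi).
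\]
The first term is the image under $\Lambda_p$ of the multiplicative integral of $x$ over $X$. By $[p]$-invariance, the second is
\[
\mu\bigl(1_{\cO_p}\otimes(1-[p^{-1}])(\Lambda_R\psi)\bigr)=-\Lambda_R(p)\,\mu(1_{\cO_p}\otimes\psi)=\Lambda_p(p)\,\mu(1_{\cO_p}\otimes\psi).
\]
Their sum is $\Lambda_p(v_\fc(\sigma))$, as required.
\end{proof}

\section{Auxiliary primes and dihedral symmetry}\label{s:descent}

This section proves Theorem C. The field $H$ may be assumed to be CM. For a prime $\ell$, let $\delta_\fc^{(\ell)}$ be the projection of $\delta_\fc$ to the pro-$\ell$ part of $\cO_p^\times$. Let $\eps_0>1$ be the fundamental unit of $F$, and let $\cO^1=\pm\eps_1^{\Z}$ be the group of units of norm $1$. Characters are written additively in \S\ref{ss:aux}.

\subsection{Auxiliary primes}\label{ss:aux}
A finite order character of $\widehat\cO_F^\times$ which kills $\cO^1$ extends to a finite order character $\Lambda$ of $\A^\times/F_+$ with $\Lambda(-1)=0$. Proposition \ref{p:rec} therefore has the following consequence.
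\begin{quote}
$(\dagger)$\quad Let $\lambda$ be a finite order character of $\cO_p^\times$. If its restriction to $\cO^1$ is also the restriction of a finite order character of $\cO_R^\times$, then $\lambda\circ\delta_\fc=0$.
\end{quote}

\begin{lemma}\label{l:norm}
\begin{enumerate}
\item $\delta_\fc(\sigma)\,\delta_\fc(\sigma)'=1$ for all $\sigma\in G$.
\item If $R$ contains a prime $\fl$ above $\ell$, then $\delta_\fc^{(\ell)}$ takes values in $\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $(\dagger)$ to the characters which factor through the norm to $\Z_p^\times$. For (2), note that the $\ell$-part of the order of $\eps_1$ in $(\cO_F/\fl^n)^\times/\{\pm1\}$ is unbounded as $n$ grows. So $(\dagger)$ applies to every $\lambda$ of $\ell$-power order with $\lambda(-1)=0$.
\end{proof}

Put $B_\ell=F(\mu_{\ell^\infty})$ if $\ell$ is odd, and $B_2=F(\mu_{2^\infty},\sqrt{\eps_0})$. The extension $B_\ell/F$ is unramified at the finite primes not dividing $\ell$.

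\begin{proposition}\label{p:cheb}
The value $\delta_\fc^{(\ell)}(\sigma)$ depends only on the restriction of $\sigma$ to $H\cap B_\ell$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a character of $\cO_p^\times$ of $\ell$-power order. Call a prime $\fq$ \emph{good} if $\lambda$ kills the kernel of $\cO^1\to(\cO_F/\fq)^\times$. Suppose that $\fq$ is good, lies outside $S$ and does not divide $\Nm(\fc)$. Then $(\dagger)$, applied at the level of Lemma \ref{l:euler}(2), shows that $\lambda\circ\delta_\fc$ is invariant under translation by $\sigma_\fq$.

There is a good prime $\fq_0\nmid2\ell$. Indeed, for every large $n$ there is a prime modulo which $\eps_1$ has order exactly $n$, by \cite{Sc}. For such a prime, the kernel of reduction on $\cO^1$ is generated by $\eps_1^n$ if $n$ is odd, and by $-\eps_1^{n/2}$ if $n$ is even. Let $k$ be the order of $\lambda(\eps_1)$. Take for $n$ a large even multiple of $k$ if $\lambda(-1)=0$, and a large odd multiple of $k$ otherwise. In each case $\lambda$ kills the generator.

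Let $N$ be the $\ell$-part of $\Nm(\fq_0)-1$. Let $M$ be generated over $F$ by all $N$-th roots of all elements of $\cO^1$. It is unramified at $\fq_0$. The kernel on $\cO^1$ of the $N$-th power residue symbol at $\fq_0$ consists of the units whose order modulo $\fq_0$ is prime to $\ell$, and so it is killed by $\lambda$. If $\fq$ has the same Frobenius class in $M/F$ as $\fq_0$, then $N$ divides $\Nm(\fq)-1$, and the symbol at $\fq$ has the same kernel. Hence $\fq$ is good. By the Chebotarev density theorem, the $\sigma_\fq$ obtained in this way fill a coset of $\Gal(H/H\cap M)$. So $\lambda\circ\delta_\fc$ is invariant under this subgroup.

It remains to check that $H\cap M\subset B_\ell$. One has $M\subset F(\mu_{\ell^\infty},\eps_0^{1/N})$. By Kummer theory, $(H\cap M)(\mu_{\ell^\infty})=F(\mu_{\ell^\infty},\eps_0^{1/r})$ for some $r\mid N$. This field is abelian over $F$, so its real subfield $F(\eps_0^{1/r})$ is Galois over $F$. The conjugates of $\eps_0^{1/r}$ over $F$ are then real, which gives $\eps_0^{2/r}\in F$. Therefore $r$ divides $2$.
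\end{proof}

\begin{remark}\label{r:Ho}
The Frobenius of a good prime cannot be prescribed on $H\cap B_\ell$. Take $F=\Q(\sqrt6)$, $H=H_1=F(\sqrt{-3})$ and $p=11$, so that $(*)$ holds. The unit $\eps_1=5+2\sqrt6$ has order $3$ modulo $11$. Every prime $\fq$ inert in $H/F$ has norm congruent to $2$ modulo $3$. Let $n\in\widehat\Z$ be the idempotent of $\Z_3$. Then $\eps_1^n$ is a primitive cube root of unity in $\cO_p^\times$, and is trivial in each such $\cO_\fq^\times$. So the cube roots of unity of $F_p$ are killed by every global character ramified only at $\fp$ and at primes whose Frobenius is $\sigma_\infty$. This is contrary to \cite[Lemma 5.4]{Ho}, in the numbering of the arXiv version.
\end{remark}

\subsection{Ring class fields}
Let $w$ be the number of roots of unity in $H$. Recall from \cite[Ch.~IV, Lemme 1.1]{Ta} that $w$ is the greatest common divisor of the integers $\Nm(\fd)-1$, as $\fd$ ranges over the primes split completely in $H/F$ outside any sufficiently large finite set. If $H=H_d$, then $\Gal(H/\Q)$ is generalised dihedral. Its abelianisation has exponent $2$, so $w$ divides $24$.

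\begin{proposition}\label{p:24}
At a ring class level, $\delta_\fc^{24}=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\delta_\fc(\sigma^{-1})=\delta_\fc(\sigma)$.} By Proposition \ref{p:cheb}, it suffices to show that $\chi^2=1$ for every character $\chi$ of $G$ which factors through $F(\mu_\infty,\sqrt{\eps_0})$. Write $\chi=\xi\kappa^j$, where $\xi$ comes from $\Q$ and $\kappa$ is the character of $F(\sqrt{\eps_0})/F$. The conjugate $\chi'$ of $\chi$ under $\Gal(F/\Q)$ is $\chi^{-1}$. So $\chi^2=\chi/\chi'=(\kappa\kappa')^j$, and this is either trivial or the character of $F(\sqrt{-1})/F$. The second case is impossible, since $\chi^2$ is trivial on complex conjugation.

\emph{Step 2: $\delta_{\fc'}=\delta_\fc^{-1}$.} The function $\psi_0$ is fixed by conjugation, and $\rec(y')=\rec(y)^{-1}$ on $H$. So Proposition \ref{p:v}(3) gives $v_{\fc'}(\sigma^{-1})=v_\fc(\sigma)'$. The involution $x\mapsto x'$ of $F_p$ preserves $H$ and $\ord_\fp$, and satisfies $(\sigma x)'=\sigma^{-1}(x')$ for $x\in H$. Since $\zeta_{R,\fc}(H,\sigma^{-1})=\zeta_{R,\fc'}(H,\sigma)$, the uniqueness in Theorem \ref{t:input}(1) gives $(u_\fc)'=u_{\fc'}$. Hence $\delta_{\fc'}(\sigma^{-1})=\delta_\fc(\sigma)'$. The claim now follows from Step 1 and Lemma \ref{l:norm}(1).

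\emph{Step 3: $\delta_\fc^{2w}=1$.} Let $\fd$ be a smoothing prime which splits completely in $H/F$ and does not divide $\Nm(\fc)$. Then $P_\fd$ and $P_{\fd'}$ both raise to the power $1-\Nm(\fd)$. By Lemma \ref{l:euler}(1), and by Step 2 applied to $\fd$,
\[
\delta_\fc^{2(1-\Nm(\fd))}=P_\fd\delta_\fc\cdot P_{\fd'}\delta_\fc=P_\fc(\delta_\fd\delta_{\fd'})=1.
\]
Varying $\fd$ proves the claim.

If $w$ divides $12$, the proposition follows. Otherwise $H$ contains $\Q(\mu_8)$, in which $2$ has ramification index $4$. Then $H/F$ ramifies above $2$, so $R$ contains a prime above $2$. Step 3 and Lemma \ref{l:norm}(2) then give $\delta_\fc^6=1$.
\end{proof}

\subsection{Proof of Theorem C}
The assertion about ring class levels is Proposition \ref{p:24}. Let $(R,U)$ be any level, and put
\[
\Delta(\sigma)=\prod_{y\in\cO_R^\times/U}\delta_\fc(\sigma\rec(y)).
\]
There is an identity of test functions
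\[
\sum_{y\in\cO_R^\times/U}[y^{-1}]\psi_0=\prod_{\fq\in R}(1-[\varpi_\fq])\,\mathbf 1_1.
\]
By Proposition \ref{p:v}(1), it expresses $\prod_yv_\fc(\sigma\rec(y))$ as a product of integer powers of translates of the function $v_\fc$ of the ring class level of conductor $1$. Theorem C is known at that level. Hence $\Delta(\sigma)^{24}=\sigma\alpha$ for some $\alpha\in\cO_H[1/p]^\times_-$ independent of $\sigma$. All the $\sigma\alpha$ are units at $\fp$, so $\alpha$ is a root of unity.

On the other hand, $B_p/F$ is unramified at $R$. By Proposition \ref{p:cheb}, the pro-$p$ part of $\Delta(\sigma)$ is a positive power of $\delta_\fc^{(p)}(\sigma)$. So $\delta_\fc^{(p)}(\sigma)$ has finite order. The same then holds for $\delta_\fc(\sigma)$, as the prime-to-$p$ part of $\cO_p^\times$ is finite.

Finally, let $\ell\nmid2\,{\rm disc}(F)$. If $R$ contains a prime above $\ell$, then $\delta_\fc^{(\ell)}=1$ by Lemma \ref{l:norm}(2). Otherwise $H/F$ is unramified above $\ell$, while $B_\ell/F$ is totally ramified there. Then $\delta_\fc^{(\ell)}$ is constant by Proposition \ref{p:cheb}. It is inverted by translation by $\sigma_\infty$, so it is trivial. \qed

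\section{RM values and ring class fields}\label{s:proof}

Fix $f$ prime to $p$. For $d\mid f$, the objects attached to the ring class level of conductor $d$ carry the index $d$. Write $\eps_f=\eps_d^{n_d}$.

If $\ell\mid d$, then $\cO(d)\otimes\Z_\ell$ is a local ring with maximal ideal $\ell\cO(d/\ell)\otimes\Z_\ell$. Applying this repeatedly gives
\begin{equation}\label{e:decomp}
\mathbf 1_f=\sum_{d\mid f}[f/d]\,\psi_{0,d}.
\end{equation}

\subsection{Proof of Theorem A}
Let $\fc$ be a prime of $F$ not dividing $6pfc$. For $\sigma=\rec(y)\in G_f$, put
\[
V_\fc(\sigma)=v\bigl([y^{-1}](1-\Nm(\fc)[\varpi_\fc])\mathbf 1_f,\ \eps_f\bigr),\qquad
\alpha_\fc=\prod_{d\mid f}u_{\fc,d}^{\,m_dn_d}\in\cO_{H_f}[1/p]^\times_-.
\]
By \eqref{e:decomp} and Proposition \ref{p:v}, $V_\fc=\prod_{d\mid f}v_{\fc,d}^{\,n_d}$. Theorem C therefore gives $V_\fc^{24}=\alpha_\fc^{24}$, as functions on $G_f$.

Evaluate $v$ on the doubly smoothed function
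\[
[y^{-1}](1-\Nm(\fc)[\varpi_\fc])([c^{-1}]-c^2)\mathbf 1_f
\]
by expanding either of the two smoothing factors. Since $[c^{-1}]$ does not affect $v$, and $24$ divides $c^2-1$, the result is
\begin{equation}\label{e:key}
P_\fc\cJ=V_\fc^{1-c^2}=\alpha_\fc^{1-c^2}.
\end{equation}

The number $w$ of roots of unity in $H_f$ divides $c^2-1$. So there are finitely many primes $\fd_i\nmid6pfc$, split completely in $H_f/F$, and integers $b_i$, with $\sum b_i(1-\Nm(\fd_i))=1-c^2$. Set $\alpha=\prod\alpha_{\fd_i}^{b_i}$. If $\fc$ divides none of the $\Nm(\fd_i)$, Lemma \ref{l:euler}(1) gives
\[
P_\fc\alpha=\prod_i(P_{\fd_i}\alpha_\fc)^{b_i}=\alpha_\fc^{1-c^2}.
\]
Comparing with \eqref{e:key}, the function $k(\sigma)=\cJ(\sigma)/\sigma\alpha$ satisfies
\[
k(\sigma\sigma_\fc)=k(\sigma)^{\Nm(\fc)}
\]
for all but finitely many primes $\fc$. Taking $\fc$ split completely in $H_f/F$ shows that $k^w=1$. Thus $\omega=k(1)$ is a root of unity \emph{of $H_f$}. Taking $\fc$ arbitrary then gives $k(\sigma_\fc)=\omega^{\Nm(\fc)}=\sigma_\fc\omega$. Hence
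\[
\cJ(\sigma)=\sigma u\quad\text{for all }\sigma\in G_f,\qquad\text{where }u=\omega\alpha\in\cO_{H_f}[1/p]^\times_-.
\]
Proposition \ref{p:compare} gives the formula for $\JDR[\tau]$, and \eqref{e:ordJ} gives the valuations. The element $u$ is unique because no non-trivial power of $p$ has complex absolute value $1$. \qed

\subsection{Proof of Theorem B}
Suppose that $H_f$ is CM, and let $\chi$ be a complex character of $G_f$ with $\chi(\sigma_\infty)=-1$. By \eqref{e:ordJ}, \eqref{e:zeta} and \eqref{e:decomp},
\[
Z_f(\sigma)=\sum_{d\mid f}m_dn_d\,\zeta_{R_d}(H_d,\sigma).
\]
Let $L(\chi,s)$ be the primitive $L$-series, and put $\chi(\fq)=0$ when $\chi$ ramifies at $\fq$. Then
\begin{equation}\label{e:chi}
\sum_{\sigma\in G_f}\chi(\sigma)Z_f(\sigma)=L(\chi,0)\sum_dm_dn_d\,[H_f:H_d]\prod_{\fq\mid d}(1-\chi(\fq)),
\end{equation}
where $d$ runs over the divisors of $f$ for which $\chi$ factors through $G_d$.

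Since $\chi(\fq')=\overline{\chi(\fq)}$, every product in \eqref{e:chi} is real and non-negative. For the smallest $d$, the product is $1$. Indeed, if $\chi$ were unramified at a prime above some $\ell\mid d$, it would be unramified at the conjugate prime too, and $\ell$ could be removed from $d$. Moreover $L(\chi,0)\ne0$, because $\chi$ is totally odd. So \eqref{e:chi} is non-zero for every odd $\chi$.

The map $x\mapsto(\ord_\fp\sigma x)_\sigma$ embeds $\cO_{H_f}[1/p]^\times_-\otimes\C$ in the space of odd functions on $G_f$. It has just been shown that the translates of $Z_f$ span this space. This proves the assertion about finite index.

If $\rho\in G_f$ fixes $u^n$ for some $n\neq0$, then $Z_f$ is invariant under translation by $\rho$. So $\chi(\rho)=1$ for all odd $\chi$. The odd characters generate the dual of $G_f$, and hence $\rho=1$. Thus $u^n$ generates $H_f$ over $F$. So does each of its conjugates, multiplied by any power of $p$, and Theorem A completes the proof. \qed

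\end{document}
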